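\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Oscillation and entropy for multiple ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_1,\dots,S_k$ be commuting measure-preserving transformations, and let $\alpha_1,\dots,\alpha_k$ be partitions of entropy at most $H$. Let $P_N^x$ be the empirical distribution of $(\alpha_1(S_1^nx),\dots,\alpha_k(S_k^nx))$ for $n<N$. We prove a variational inequality for $(P_N)$ in mean total variation distance, and bound its number of $\eps$-fluctuations by a polynomial in $H$ and $1/\eps$. This controls all bounded functions of the $k$ observations at once, where the known inequalities for products give a bound exponential in $H$. The method applies to commuting actions of any countable amenable group. It also allows one of the partitions to be replaced by a function with values in a $p$-uniformly convex Banach space. An example shows that two cannot be so replaced.
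\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{partition} of a probability space $(X,\mu)$ is a measurable map $\alpha$ from $X$ to a countable set. Its \emph{entropy} is $H(\alpha)=-\sum_a\mu(\alpha=a)\log\mu(\alpha=a)$. A sequence $(z_N)$ in a normed space \emph{admits $M$ $\eps$-fluctuations} if there are $N_1\le N_1'\le\dots\le N_M\le N_M'$ with $\|z_{N_j'}-z_{N_j}\|\ge\eps$ for all $j$.

Let $S_1,\dots,S_k$ be commuting invertible measure-preserving transformations of $X$. Tao \cite{tao} proved that for bounded $f_1,\dots,f_k$ the averages
\begin{equation}
\label{eq:product}
A_N(x)=\frac1N\sum_{n<N}f_1(S_1^nx)\cdots f_k(S_k^nx)
\end{equation}
converge in $L^2$. Walsh \cite{walsh} extended this to polynomial sequences in nilpotent groups, and Austin \cite{austin} and Zorin-Kranich \cite{zk} extended it to actions of amenable groups. For $k=1$, the number of fluctuations has a uniform bound by work of Jones, Ostrovskii, and Rosenblatt \cite{jor}. Avigad and Rute \cite{ar} obtained such bounds in uniformly convex Banach spaces, and asked whether they exist for multiple averages. After the cases $k=2$ \cite{dkst} and $k=3$ \cite{dst}, van Doorn, Durcik, Roos, Slav\'ikov\'a, and Thiele \cite{vd} answered the question for \eqref{eq:product}:

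\begin{theorem}[\cite{vd}]
\label{thm:known}
Let $k\ge2$ and $r>2^{k-1}$. For every increasing sequence $(t_j)$,
\[
\sum_j\|A_{t_{j+1}}-A_{t_j}\|_2^r\le C\prod_{l=1}^k\|f_l\|_{2k}^r,
\]
where $C$ depends only on $k$ and $r$.
\end{theorem}

A product is only one of the functions of $k$ observations that one might average. Given partitions $\alpha_1,\dots,\alpha_k$, the averages of all such functions are recorded by the empirical distribution
\[
P_N^x(a_1,\dots,a_k)=\frac1N\,\#\{n<N:\alpha_l(S_l^nx)=a_l\text{ for }l=1,\dots,k\}.
\]
We use the mean total variation distance
\[
\|P_N-P_M\|=\int\sum_a|P_N^x(a)-P_M^x(a)|\,d\mu(x)
=\int\sup_{|\Phi|\le1}\Big|\sum_a\Phi(a)(P^x_N(a)-P^x_M(a))\Big|\,d\mu(x).
\]
The observable $\Phi$ is arbitrary, and it may be chosen differently for each $x$, $N$, and $M$.

If each partition has $L$ cells, then expanding $\Phi$ into products and applying Theorem~\ref{thm:known} bounds the number of fluctuations by a power of $L$. For cells of equal measure this is exponential in the entropy. A better expansion does not help: if an $L\times L$ Hadamard matrix $\Phi$ equals $\sum_ic_i\,v_i\otimes w_i$ with $|v_i|,|w_i|\le1$, then $L^2=\langle\Phi,\Phi\rangle\le L^{3/2}\sum_i|c_i|$. Our main result shows that the true dependence on the entropy is polynomial.

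\begin{theorem}
\label{thm:main}
Let $k\ge1$ and $H\ge1$, and suppose $H(\alpha_l)\le H$ for each $l$. For $0<\eps\le1$, the sequence $(P_N)$ admits at most
\[
C\,\eps^{-1}\,(H/\eps^2)^{2^{k-1}}\log(2H/\eps)
\]
$\eps$-fluctuations, where $C$ depends only on $k$. For $r>2^k+1$ and every increasing sequence $(t_j)$,
\[
\sum_j\|P_{t_{j+1}}-P_{t_j}\|^r\le C'H^{2^{k-1}}\log(2H),
\]
where $C'$ depends only on $k$ and $r$.
\end{theorem}

We deduce this from a statement about general groups. Let $T_1,\dots,T_k$ be commuting measure-preserving actions of a countable group $G$. As in \cite{austin,zk}, consider the actions
\[
S_l^g=T_1^g\cdots T_l^g.
\]
When $G$ is abelian, any $k$ commuting actions have this form, whichever way they are ordered. For a nonempty finite set $F\subseteq G$, let $P_F^x$ be the distribution of $(\alpha_1(S_1^gx),\dots,\alpha_k(S_k^gx))$ for $g$ uniform in $F$. Call a sequence of pairs $(F_j,F_j')_{j=1}^J$ of such sets \emph{$\theta$-separated} if
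\[
|gF\triangle F|\le\theta|F|\qquad\text{whenever }i<j,\quad g\in F_i\cup F_i',\quad F\in\{F_j,F_j'\}.
\]
In an amenable group, such pairs can be extracted from any left F{\o}lner sequence, for any $\theta>0$. For positive integers $u_1,\dots,u_k$, put
\[
J(u_1,\dots,u_k)=u_1\prod_{l=2}^ku_l^{2^{l-2}}.
\]
The exponents here add up to $2^{k-1}$.

\begin{theorem}
\label{thm:group}
Let $\delta>0$, and suppose $H(\alpha_l)\le u_l\delta^2/2$ for each $l$. Put $J_0=J(u_1,\dots,u_k)$. Then every $\theta$-separated sequence of $J\ge J_0$ pairs satisfies
\begin{equation}
\label{eq:group}
\frac1J\sum_{j=1}^J\|P_{F_j}-P_{F_j'}\|\le2k\delta+kJ_0\theta.
\end{equation}
\end{theorem}

The bound does not depend on the group. It is linear in each of the first two entropies, and this cannot be improved. To our knowledge it is new for general amenable groups and $k\ge2$ even when the partitions have two cells. Zorin-Kranich \cite{zk} proved uniform metastability in that setting, Warren \cite{warren} bounded the fluctuations for one action, and Kova\v{c} \cite{kovac} did so for two actions of a direct sum of copies of a finite abelian group.

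In one of the coordinates, uniform convexity can take the place of entropy. A Banach space $\BB$ is \emph{$p$-uniformly convex with constant $K>0$} if
\[
\|(v+w)/2\|\le1-K\|v-w\|^p\qquad\text{whenever }\|v\|,\|w\|\le1.
\]
We regard all Banach spaces as real. Let $f:X\to\BB$ be strongly measurable with $\|f\|\le1$, and define a $\BB$-valued measure by
\[
Q_F^x(a_1,\dots,a_{k-1})=\frac1{|F|}\sum_{g\in F}f(S_k^gx)\prod_{l<k}1_{\{\alpha_l(S_l^gx)=a_l\}}.
\]
Write $\|Q_F-Q_{F'}\|=\int\sum_a\|Q_F^x(a)-Q_{F'}^x(a)\|_\BB\,d\mu(x)$.

\begin{theorem}
\label{thm:banach}
Let $p\ge2$, and let $\BB$ be $p$-uniformly convex with constant $K$. Put $C_\BB=3/2+(2K)^{-1/(p-1)}$. Suppose $H(\alpha_l)\le u_l\delta^2/2$ for $l<k$, and $u_k\ge(C_\BB/\delta)^p$. Then \eqref{eq:group} holds with $Q$ in place of $P$.
\end{theorem}

For $k=1$ there are no partitions, and the number of pairs required is of order $\delta^{-p}$, as in \cite{ar}. But we will see that no uniform bound holds for bilinear averages of \emph{two} functions with values in uniformly convex spaces.

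The difficulty in proving these theorems is that the argument of \cite{vd} applies the Cauchy--Schwarz inequality to one factor of a product at a time, and here there is no product. Our strategy is to treat the last coordinate as an unknown quantity to be predicted. Going down from the largest scale, we draw $n$ random samples from the averages and feed them to an online learning algorithm. When $n$ is proportional to the entropy, the predictions account for the fluctuations nearly as well as the true coordinate does. At smaller scales the predictions are functions of the other $k-1$ coordinates, whose entropies are multiplied by at most $n$. This allows an induction on $k$.

The change of variables that passes from large scales to small ones is Walsh's \cite{walsh}, in the form used for amenable groups in \cite{zk}. The algorithms are the standard methods of exponential weights and regularized leaders \cite{lw,cbl}; for the connection with uniform convexity, see \cite{sst}. Learning algorithms were used to prove decomposition theorems by Trevisan, Tulsiani, and Vadhan \cite{ttv}. The removal of one coordinate at a time resembles round elimination in multiparty communication \cite{vw}.

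Our results fall short of the two central goals in this area. They do not give almost everywhere convergence, and they do not cover Walsh's polynomial averages. Moreover, for a single product, the exponent in Theorem~\ref{thm:known} is better than ours. The gain is in the dependence on the observable, and in the range of groups and spaces.

Section~\ref{sec:variation} derives Theorems~\ref{thm:main} and~\ref{thm:group} from two lemmas, which are proved in Section~\ref{sec:lemmas}. Section~\ref{sec:convex} treats Theorem~\ref{thm:banach}. Section~\ref{sec:quant} draws some consequences, Section~\ref{sec:lower} gives lower bounds, and Section~\ref{sec:comments} lists open questions.

\section{The variational inequality}
\label{sec:variation}

The distribution $P_F$ is a special case of $Q_F$. Indeed, take $\BB$ to be the space $\ell^1$ on the range of $\alpha_k$, and let $f(y)$ be the basis vector $e_{\alpha_k(y)}$. Then $\|Q_F-Q_{F'}\|=\|P_F-P_{F'}\|$. We can therefore set up Theorems~\ref{thm:group} and~\ref{thm:banach} together.

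We may assume that the partitions are finite. Merging all but finitely many cells of each $\alpha_l$ does not increase its entropy, and changes each distance by at most twice the total measure of the merged cells. We may also assume that $f$ takes finitely many values, since replacing $f$ by $f'$ changes each distance by at most $2\int\|f-f'\|\,d\mu$. Replacing $\BB$ by the span of these values, we may take $\BB$ to be finite-dimensional. All the functions on $X$ constructed below then take finitely many values, and their measurability is immediate.

Finally, it is enough to prove \eqref{eq:group} for $J=J_0$. The general case follows by averaging over all subsequences of length $J_0$, each of which is $\theta$-separated.

Let $\BB_1$ and $\BB_1^*$ be the closed unit balls of $\BB$ and its dual. Say that $f:X\to\BB_1$ is \emph{$(n,\delta)$-predictable} if there are maps
\[
\pi_s:(\BB_1^*)^{s-1}\to\BB_1\qquad(s=1,\dots,n)
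\]
and a function $e$ on $X$ with $\int e\,d\mu\le\delta n$, such that for almost every $y$ and all $\xi_1,\dots,\xi_n\in\BB_1^*$,
\begin{equation}
\label{eq:regret}
\sum_{s=1}^n\langle\xi_s,f(y)\rangle\le\sum_{s=1}^n\langle\xi_s,\pi_s(\xi_1,\dots,\xi_{s-1})\rangle+e(y).
\end{equation}
The point is that the prediction $\pi_s$ sees neither $f(y)$ nor the functional $\xi_s$ with which it is tested.

Fix a $\theta$-separated sequence of $J$ pairs. Write $D(\alpha_1,\dots,\alpha_k)$ for the left side of \eqref{eq:group}, and $D(\alpha_1,\dots,\alpha_{k-1};f)$ for the same expression with $Q$ in place of $P$. For the empty list of partitions, $D=0$. The two lemmas we need are these.

\begin{lemma}
\label{lem:entropy}
If $\alpha$ is a finite partition with $H(\alpha)\le n\delta^2/2$, then $y\mapsto e_{\alpha(y)}\in\ell^1$ is $(n,\delta)$-predictable.
\end{lemma}

\begin{lemma}
\label{lem:eliminate}
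Suppose $n$ divides $J$ and $f$ is $(n,\delta)$-predictable. Then there are finite partitions $\beta_1,\dots,\beta_{k-1}$ with $H(\beta_l)\le nH(\alpha_l)$ such that
\[
D(\alpha_1,\dots,\alpha_{k-1};f)\le2\delta+n\theta+D(\beta_1,\dots,\beta_{k-1}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Take $J=J_0$ and use induction on $k$. The integer $n=u_k$ divides $J$. By Lemmas~\ref{lem:entropy} and~\ref{lem:eliminate},
\[
D(\alpha_1,\dots,\alpha_k)\le2\delta+J\theta+D(\beta_1,\dots,\beta_{k-1}),
\qquad H(\beta_l)\le u_ku_l\delta^2/2.
\]
If $k=1$, the last term is $0$. If $k\ge2$, then
\[
J(u_ku_1,\dots,u_ku_{k-1})=J(u_1,\dots,u_k),
\]
because the exponents in a list of length $k-1$ add up to $2^{k-2}$. So the inductive hypothesis applies to $\beta_1,\dots,\beta_{k-1}$ and the same sequence of pairs. It bounds the last term by $2(k-1)\delta+(k-1)J\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
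Put
\[
\delta=\frac{\eps}{5k},\qquad u_l=\lceil2H/\delta^2\rceil,\qquad\theta=\frac{\eps}{2kJ_0}.
\]
The right side of \eqref{eq:group} is then $9\eps/10$. Hence there is no $\theta$-separated sequence of $J_0$ pairs in which every distance is at least $\eps$.

Suppose $N_1\le N_1'\le\dots\le N_M\le N_M'$ witness $M$ $\eps$-fluctuations. For $N\le N'$, the uniform measures on $[0,N)$ and $[0,N')$ are at $\ell^1$ distance $2(1-N/N')$. So $\eps\le2(1-N_j/N_j')$, which implies $N_j'\ge e^{\eps/2}N_j$. Let
\begin{equation}
\label{eq:q}
q=1+\lceil2\eps^{-1}\log(2/\theta)\rceil.
\end{equation}
Then $N_{j+q}\ge e^{(q-1)\eps/2}N_j'\ge2N_j'/\theta$. If $0\le g<N_j'$ and $F=[0,N)$ with $N\ge N_{j+q}$, it follows that $|(g+F)\triangle F|\le2g\le\theta|F|$. Thus the pairs $([0,N_j),[0,N_j'))$ with $j\equiv1\pmod q$ are $\theta$-separated, and so $M<qJ_0$. Since $J_0\le(51k^2H/\eps^2)^{2^{k-1}}$, this proves the first assertion.

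For the second, every increment is at most $2$. Grouping the increments according to the least $i\ge0$ for which they are at least $2^{-i}$, we obtain
\[
\sum_j\|P_{t_{j+1}}-P_{t_j}\|^r\le C\sum_{i\ge0}2^{(1-i)r}\,2^{i(2^k+1)}H^{2^{k-1}}\log(2^{i+1}H).
\]
When $r>2^k+1$, the right side is at most $C'H^{2^{k-1}}\log(2H)$.
\end{proof}

\section{The main lemmas}
\label{sec:lemmas}

The first lemma is the usual estimate for exponential weights \cite{cbl}, with the distribution of $\alpha$ as the prior. We include the argument.

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Let $w(a)=\mu(\alpha=a)$. Elements of $\BB_1^*$ are now functions from the range of $\alpha$ to $[-1,1]$. Given $\xi_1,\dots,\xi_n$, put
\[
W_s=\sum_aw(a)\exp\Big(\delta\sum_{r\le s}\xi_r(a)\Big),\qquad
\pi_s(a)=\frac{w(a)}{W_{s-1}}\exp\Big(\delta\sum_{r<s}\xi_r(a)\Big).
\]
Then $W_0=1$, and $\pi_s$ is a probability vector that depends only on $\xi_1,\dots,\xi_{s-1}$. Hoeffding's lemma gives
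\[
\frac{W_s}{W_{s-1}}=\sum_a\pi_s(a)e^{\delta\xi_s(a)}\le\exp\big(\delta\langle\xi_s,\pi_s\rangle+\delta^2/2\big).
\]
On the other hand, $W_n\ge w(a)\exp(\delta\sum_s\xi_s(a))$ for every $a$. Taking logarithms, we obtain \eqref{eq:regret} with
\[
e(y)=\frac1\delta\log\frac1{w(\alpha(y))}+\frac{n\delta}2.
\]
The integral of $e$ is $H(\alpha)/\delta+n\delta/2\le n\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eliminate}]
Write
\[
\kappa_j=\frac{1_{F_j}}{|F_j|}-\frac{1_{F_j'}}{|F_j'|},\qquad
\alpha(g,x)=\big(\alpha_1(S_1^gx),\dots,\alpha_{k-1}(S_{k-1}^gx)\big).
\]
Choose a norming functional $\phi_j(x,a)\in\BB_1^*$ for $Q_{F_j}^x(a)-Q_{F_j'}^x(a)$, depending only on this vector. Then $D=D(\alpha_1,\dots,\alpha_{k-1};f)$ is given by
\begin{equation}
\label{eq:dual}
D=\frac1J\sum_{j=1}^J\sum_g\kappa_j(g)\int\big\langle\phi_j(x,\alpha(g,x)),f(S_k^gx)\big\rangle\,d\mu(x).
\end{equation}

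First we replace $f$ by its predictions. Divide $\{1,\dots,J\}$ into $n$ intervals $I_1,\dots,I_n$ of equal length, listed in \emph{decreasing} order, so that $I_1$ contains the largest indices. Choose independent random triples $\omega_s=(j_s,\sigma_s,m_s)$ for $s=1,\dots,n$, as follows. The index $j_s$ is uniform in $I_s$, and $\sigma_s$ is an independent uniform sign. The element $m_s$ is then uniform in $F_{j_s}$ if $\sigma_s=1$, and uniform in $F_{j_s}'$ otherwise. For any function $h$,
\begin{equation}
\label{eq:sample}
2\,\EE\,\sigma_sh(j_s,m_s)=\frac nJ\sum_{j\in I_s}\sum_g\kappa_j(g)h(j,g).
\end{equation}
For any triple $\omega=(j,\sigma,m)$, with $m\in G$ arbitrary, define
\[
\xi_\omega(y)=\sigma\,\phi_j(x',\alpha(m,x'))\in\BB_1^*,\qquad\text{where }x'=(S_k^m)^{-1}y.
\]
Substituting $y=S_k^gx$ in \eqref{eq:dual} and using \eqref{eq:sample}, we get
\[
D=\frac2n\sum_{s=1}^n\EE\int\langle\xi_{\omega_s}(y),f(y)\rangle\,d\mu(y).
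\]
Apply \eqref{eq:regret} at each $y$, with $\xi_s=\xi_{\omega_s}(y)$. The $s$th prediction is
\[
v_s(y;\omega_1,\dots,\omega_{s-1})=\pi_s\big(\xi_{\omega_1}(y),\dots,\xi_{\omega_{s-1}}(y)\big),
\]
which does not involve $\omega_s$. We can therefore average over $\omega_s$ by \eqref{eq:sample} and undo the substitution. This yields
\begin{multline}
\label{eq:predicted}
D\le2\delta+\frac1J\sum_{s=1}^n\sum_{j\in I_s}\sum_g\kappa_j(g)\\
\times\EE\int\big\langle\phi_j(x,\alpha(g,x)),v_s(S_k^gx;\omega_1,\dots,\omega_{s-1})\big\rangle\,d\mu(x).
\end{multline}

Next we translate the samples. Write $g\omega=(j,\sigma,gm)$. Fix $j\in I_s$ and $g\in F_j\cup F_j'$. For $r<s$ we have $j_r>j$, so separation implies that the laws of $\omega_r$ and $g\omega_r$ are within $\theta$ in $\ell^1$. By independence, the laws of $(\omega_r)_{r<s}$ and $(g\omega_r)_{r<s}$ are within $(s-1)\theta$. The integral in \eqref{eq:predicted} is at most $1$ in absolute value, and $\sum_g|\kappa_j(g)|\le2$. Hence replacing every $\omega_r$ by $g\omega_r$ changes the right side of \eqref{eq:predicted} by at most
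\[
\frac1n\sum_{s=1}^n2(s-1)\theta\le n\theta.
\]

We now compute $\xi_{g\omega_r}(S_k^gx)$. The point $x'$ in its definition is
\[
(S_k^{gm_r})^{-1}S_k^gx=(S_k^{m_r})^{-1}x,
\]
which does not depend on $g$. For $l<k$, let
\[
R_{l,r}=S_l^{m_r}(S_k^{m_r})^{-1}=(T_{l+1}^{m_r}\cdots T_k^{m_r})^{-1}.
\]
This map preserves $\mu$. It commutes with the action $S_l$, because $S_l$ involves only $T_1,\dots,T_l$. Thus
\[
S_l^{gm_r}x'=S_l^gR_{l,r}x=R_{l,r}S_l^gx,
\]
and so
\begin{equation}
\label{eq:reduced}
\xi_{g\omega_r}(S_k^gx)=\sigma_r\,\phi_{j_r}\Big((S_k^{m_r})^{-1}x,\ \big((\alpha_l\circ R_{l,r})(S_l^gx)\big)_{l<k}\Big).
\end{equation}

Finally, fix the outcome of the sampling, and define
\[
\beta_l=(\alpha_l,\ \alpha_l\circ R_{l,1},\ \dots,\ \alpha_l\circ R_{l,n-1}).
\]
Subadditivity of entropy gives $H(\beta_l)\le nH(\alpha_l)$. These partitions serve for all the intervals $I_s$ simultaneously. By \eqref{eq:reduced}, the translated integrand in \eqref{eq:predicted} has the form
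\[
\psi_j\big(x,\beta_1(S_1^gx),\dots,\beta_{k-1}(S_{k-1}^gx)\big),
\]
where $|\psi_j|\le1$ and $\psi_j$ does not depend on $g$. For each $x$, the sum of this expression against $\kappa_j$ is at most the $\ell^1$ distance between the empirical distributions of $\beta_1,\dots,\beta_{k-1}$ over $F_j$ and over $F_j'$. If $k=1$ the sum is $0$, since $\sum_g\kappa_j(g)=0$. Therefore
\[
D\le2\delta+n\theta+\EE\,D(\beta_1,\dots,\beta_{k-1}).
\]
Some outcome of the sampling attains at least the expected value, and we use its partitions.
\end{proof}

\section{Uniformly convex spaces}
\label{sec:convex}

Lemma~\ref{lem:eliminate} uses nothing about $f$ other than its predictability. So to prove Theorem~\ref{thm:banach} we need only the following substitute for Lemma~\ref{lem:entropy}. Estimates of this kind are well known in online learning \cite{sst}, and are closely related to Pisier's martingale inequalities \cite{pisier}.

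\begin{lemma}
\label{lem:convex}
Let $p\ge2$, and let $\BB$ be finite-dimensional and $p$-uniformly convex with constant $K$. Then every $f:X\to\BB_1$ is $(n,C_\BB n^{-1/p})$-predictable.
\end{lemma}

\begin{proof}
For nonzero $\tau\in\BB^*$, let $v(\tau)$ be a unit vector with $\langle\tau,v(\tau)\rangle=\|\tau\|$. Let $\tau'=\tau+\xi$ be nonzero, where $\|\xi\|\le1$, and write $v=v(\tau)$ and $v'=v(\tau')$. Applying $\tau$ to $(v+v')/2$ and using uniform convexity, we find
\[
\langle\tau,v-v'\rangle\ge2K\|\tau\|\,\|v-v'\|^p.
\]
We also have $\langle\tau',v'-v\rangle\ge0$. Adding these gives $\langle\xi,v'-v\rangle\ge2K\|\tau\|\|v-v'\|^p$, and hence
\[
\|v-v'\|\le(2K\|\tau\|)^{-1/(p-1)}.
\]

Let $R=n^{1-1/p}$, and define $z(\tau)=\min(1,\|\tau\|/R)\,v(\tau)$, with $z(0)=0$. Since $p\ge2$, we have $\min(1,t/R)\,t^{-1/(p-1)}\le R^{-1/(p-1)}$ for all $t>0$. Therefore
\begin{equation}
\label{eq:stable}
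\|z(\tau+\xi)-z(\tau)\|\le R^{-1}+(2KR)^{-1/(p-1)}\qquad(\|\xi\|\le1).
\end{equation}
If $\tau$ or $\tau+\xi$ is zero, the first term on the right already suffices.

The vector $z(\tau)$ attains the maximum in
\[
\Theta(\tau)=\max_{w\in\BB_1}\big(\langle\tau,w\rangle-R\|w\|^2/2\big).
\]
It follows that $\Theta(\tau+\xi)-\Theta(\tau)\le\langle\xi,z(\tau+\xi)\rangle$. Also $\Theta(0)=0$ and $\Theta(\tau)\ge\|\tau\|-R/2$.

Given $\xi_1,\dots,\xi_n\in\BB_1^*$, let $\tau_s=\xi_1+\dots+\xi_s$, and predict $\pi_s=z(\tau_{s-1})$. Telescoping and using \eqref{eq:stable}, we obtain
\begin{align*}
\sum_s\langle\xi_s,f(y)\rangle\le\|\tau_n\|
&\le\frac R2+\sum_s\langle\xi_s,z(\tau_s)\rangle\\
&\le\sum_s\langle\xi_s,\pi_s\rangle+\frac R2+\frac nR+n(2KR)^{-1/(p-1)}.
\end{align*}
As $n/R=n^{1/p}\le R$ and $nR^{-1/(p-1)}=R$, the last three terms add up to at most $C_\BB n^{1-1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
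Make the reductions of Section~\ref{sec:variation}, noting that a subspace inherits the constant $K$. By Lemma~\ref{lem:convex}, $f$ is $(u_k,\delta)$-predictable. Apply Lemma~\ref{lem:eliminate} with $n=u_k$. If $k\ge2$, bound $D(\beta_1,\dots,\beta_{k-1})$ by Theorem~\ref{thm:group}, with the integers $u_ku_1,\dots,u_ku_{k-1}$.
\end{proof}

For $G=\ZZ$, the argument in the proof of Theorem~\ref{thm:main} applies equally to $Q_N=Q_{[0,N)}$. It shows that $(Q_N)$ admits fewer than $qJ_0$ $\eps$-fluctuations, where $\delta=\eps/(5k)$, $\theta=\eps/(2kJ_0)$, and $q$ is given by \eqref{eq:q}. The transfer argument of Avigad and Rute \cite{ar} turns this into a statement about operators.

\begin{corollary}
\label{cor:operator}
Let $\BB$ be as in Theorem~\ref{thm:banach}. Let $U$ be a linear operator with $B_1\|v\|\le\|U^nv\|\le B_2\|v\|$ for all $v\in\BB$ and $n\ge0$, where $B_1>0$. Let $S_1,\dots,S_{k-1}$ be commuting invertible measure-preserving transformations, and suppose $H(\alpha_l)\le H$, where $H\ge1$. For a unit vector $v$, put
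\[
\widetilde Q_N^x(a)=\frac1N\sum_{n<N}\Big(\prod_{l<k}1_{\{\alpha_l(S_l^nx)=a_l\}}\Big)U^nv.
\]
Then for $0<\eps\le1$, the sequence $(\widetilde Q_N)$ admits at most $C(H/\eps)^c$ $\eps$-fluctuations. Here $c$ depends only on $k$ and $p$, and $C$ only on $k$, $p$, $K$, and $B_2/B_1$.
\end{corollary}

\begin{proof}
Fix finitely many fluctuations, and let $L$ be at least twice the largest index involved. On $X\times\ZZ/L\ZZ$, let $S_1,\dots,S_{k-1}$ act on the first factor, and let $S_k$ add $1$ in the second. Put $f(x,i)=U^iv/B_2$ for $0\le i<L$. For $i\le L/2$ and each index $N$ involved,
\[
Q_N^{(x,i)}(a)=B_2^{-1}U^i\widetilde Q_N^x(a).
\]
So each of the given fluctuations is a $(B_1\eps/2B_2)$-fluctuation of $(Q_N)$, and the preceding bound applies.
\end{proof}

\section{Quantitative convergence theorems}
\label{sec:quant}

Theorem~\ref{thm:group} contains the convergence theorem of \cite{austin,zk} for countable groups. If $(P_{F_N})$ were not Cauchy along a left F{\o}lner sequence, then for some $\eps>0$ and every $\theta>0$ we could select an infinite $\theta$-separated sequence of pairs at distance at least $\eps$. This contradicts \eqref{eq:group}. Convergence of the averages of products follows by approximating with simple functions.

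A bound $M$ on the number of $\eps$-fluctuations also controls metastability, as explained in \cite[Section 5]{ar}. If $h$ is a function with $h(N)\ge N$, then at least one of the $M+1$ intervals $[h^i(1),h^{i+1}(1)]$, for $0\le i\le M$, contains no $\eps$-fluctuation. In the setting of Theorem~\ref{thm:main}, polynomially many iterations of $h$ thus suffice to find an interval on which $P_N$ is stable in mean total variation.

We give two applications in which the polynomial dependence on entropy matters. In both, $G=\ZZ$. The first concerns nonlinear functions of vectors.

\begin{corollary}
\label{cor:lipschitz}
Let $f_1,\dots,f_k$ be measurable maps into the unit ball of a $d$-dimensional normed space $E$, where $d\ge1$. Give $E^k$ the maximum norm, and for $\Phi:E^k\to\mathbb R$ write
\[
A_N\Phi(x)=\frac1N\sum_{n<N}\Phi\big(f_1(S_1^nx),\dots,f_k(S_k^nx)\big).
\]
Let $0<\eps\le1$, and suppose $N_1\le N_1'\le\dots\le N_M\le N_M'$ satisfy
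\[
\int\sup_{\operatorname{Lip}\Phi\le1}|A_{N_j'}\Phi(x)-A_{N_j}\Phi(x)|\,d\mu(x)\ge\eps
\]
for all $j$. Then $M\le C(d/\eps)^c$, where $C$ and $c$ depend only on $k$.
\end{corollary}

\begin{proof}
The unit ball of $E$ has an $(\eps/4)$-net with at most $(1+8/\eps)^d$ points. Let $\alpha_l(x)$ be a point of the net nearest to $f_l(x)$. Then $H(\alpha_l)\le d\log(1+8/\eps)$. We may assume $\Phi(0)=0$, so that $|\Phi|\le1$ on the unit ball of $E^k$. Replacing each $f_l$ by $\alpha_l$ changes each average by at most $\eps/4$. Hence $\|P_{N_j'}-P_{N_j}\|\ge\eps/2$ for every $j$, and Theorem~\ref{thm:main} applies.
\end{proof}

Thus the empirical measures have polynomially many fluctuations in mean Wasserstein distance. Treating the points of the net one at a time with Theorem~\ref{thm:known} would give a bound exponential in $d$.

The second application takes a supremum over many starting points.

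\begin{corollary}
\label{cor:window}
Let $X$ be a two-sided subshift with shift $T$ and an invariant probability measure $\mu$. Suppose that $X$ has at most $e^H$ words of length $L$, where $H\ge1$. Let $A_N$ be as in \eqref{eq:product}, where each $S_l$ is a power of $T$, and each $f_l$ is a function of the zeroth symbol with $|f_l|\le1$. Then the fluctuation bound of Theorem~\ref{thm:main} holds for $(A_N)$ in the norm
\[
F\mapsto\int\max_{0\le w<L}|F(T^wx)|\,d\mu(x).
\]
\end{corollary}

\begin{proof}
Let each $\alpha_l$ record the symbols in positions $0,\dots,L-1$. Then $H(\alpha_l)\le H$. For each $w<L$, the number $A_N(T^wx)$ is the integral against $P_N^x$ of a function bounded by $1$ that depends only on $w$. So the norm of $A_N-A_M$ is at most $\|P_N-P_M\|$.
\end{proof}

When the number of words grows polynomially in $L$, the resulting bound is polynomial in $\log L$. A union bound over $w$ gives only a power of $L$.

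\section{Lower bounds}
\label{sec:lower}

Some power of the entropy must appear in Theorem~\ref{thm:main}. Let $S_1$ be rotation by $1$ on $\ZZ/2^h\ZZ$, let $\alpha_1$ be the partition into points, and let the other partitions be trivial. Then $H(\alpha_1)=h\log2$, and $\|P_{2^{j+1}}-P_{2^j}\|=1$ for $0\le j<h$. So for each fixed $k$, the largest possible number of $1$-fluctuations lies between two positive powers of $H$, up to constants.

The next example gives the right order in both $H$ and $\eps$ for one action.

\begin{theorem}
\label{thm:sharp}
Let $h\ge1$, and let $m$ be an odd positive integer. There are a group action, a partition of entropy $h\log2$, and a $0$-separated sequence of $hm$ pairs, such that $\|P_{F_j}-P_{F_j'}\|\ge(2m)^{-1/2}$ for every $j$.
\end{theorem}

\begin{proof}
Let $G=X=\{-1,1\}^{hm}$, acting by multiplication, with the uniform measure. Let $G_j$ be the subgroup supported on the first $j$ coordinates. The pairs $(G_{j-1},G_j)$ are $0$-separated. Divide the coordinates into $h$ blocks of size $m$, and let $\alpha(x)$ list the majority sign in each block.

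The measure $P_{G_j}^x$ is the conditional distribution of $\alpha$ given the coordinates after the $j$th. Let $b$ be the indicator that the block containing $j$ has positive majority. Call $j$ pivotal if the other coordinates in its block sum to zero. Then
\[
\EE[b\mid x_j,x_{j+1},\dots]-\EE[b\mid x_{j+1},\dots]
=\frac{x_j}2\,\mu(j\text{ is pivotal}\mid x_{j+1},\dots).
\]
The $\ell^1$ distance between $P_{G_{j-1}}^x$ and $P_{G_j}^x$ is at least twice the absolute value of this difference. Integrating gives
\[
\|P_{G_{j-1}}-P_{G_j}\|\ge2^{-(m-1)}\binom{m-1}{(m-1)/2}\ge(2m)^{-1/2}.\qedhere
\]
\end{proof}

So order $H/\eps^2$ fluctuations can occur, and Theorem~\ref{thm:group} is sharp for $k=1$, up to a constant. By making all but one of the partitions trivial, we see that the exponents of $u_1$ and $u_2$ in $J(u_1,\dots,u_k)$ cannot be lowered for any $k$.

Finally, Theorem~\ref{thm:banach} does not extend to two Banach-valued coordinates. The spaces $\ell^{3/2}_L$ and $\ell^3_L$ are respectively $2$- and $3$-uniformly convex, with constants independent of the dimension $L$ \cite{bcl}.

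\begin{theorem}
\label{thm:counter}
Let $L$ be odd, and let $c:\ZZ/L\ZZ\to[-1,1]$ be arbitrary. Let $T$ be rotation by $1$ on $\ZZ/L\ZZ$, and let $f(x)=e_x\in\ell^{3/2}_L$. There is a bilinear map $\Pi:\ell^{3/2}_L\times\ell^{3/2}_L\to\ell^3_L$ of norm at most $1$ such that, for all $x$ and $N$,
\[
\frac1N\sum_{n<N}\Pi\big(f(T^nx),f(T^{2n}x)\big)=\Big(\frac1N\sum_{n<N}c(n)\Big)e_x.
\]
In particular, the number of $1$-fluctuations of such averages has no bound in terms of the moduli of uniform convexity.
\end{theorem}

\begin{proof}
Define
\[
\Pi(v,w)(x)=\sum_{n\in\ZZ/L\ZZ}c(n)\,v(x+n)\,w(x+2n).
\]
Then $|\Pi(v,w)(x)|\le\sum_y|v(y)|\,|w(2y-x)|$. Since doubling permutes $\ZZ/L\ZZ$, the right side is a convolution of rearrangements of $|v|$ and $|w|$. Young's inequality gives $\|\Pi(v,w)\|_3\le\|v\|_{3/2}\|w\|_{3/2}$. The pair $(x+n,x+2n)$ determines $x$ and $n$, so $\Pi(e_{x+n},e_{x+2n})=c(n)e_x$. This proves the identity.

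Now take $L>4^M$. Put $c(0)=1$, and $c(n)=(-1)^i$ for $4^{i-1}\le n<4^i$ and $1\le i\le M$. For $0\le i\le M$, the average of $c$ over $[0,4^i)$ has sign $(-1)^i$ and absolute value at least $1/2$. This produces $M$ $1$-fluctuations.
\end{proof}

The idea of encoding an arbitrary sequence in a multiple average also underlies the counterexamples of Austin, Eisner, and Tao \cite{aet} for von Neumann algebras.

\section{Comments and questions}
\label{sec:comments}

For a single average, uniform convexity of the target space is enough to limit fluctuations. For multiple averages, Theorems~\ref{thm:banach} and~\ref{thm:counter} show that it is enough in one coordinate, while the others need a further hypothesis. Bounded entropy is such a hypothesis, and its cost is polynomial. We leave the following questions open.
\begin{itemize}
\item Is the number of fluctuations in Theorem~\ref{thm:main} in fact $O_{k,\eps}(H)$? Even for $k=2$ and large entropies, we do not know whether the correct order is closer to $H(\alpha_1)+H(\alpha_2)$ or to $H(\alpha_1)H(\alpha_2)$.
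\item Does a bound polynomial in $H$ hold for Walsh's nilpotent polynomial averages? Our proof uses the fact that $R_{l,r}$ commutes with $S_l$ to combine $n$ samples into one partition. Without it, each sample introduces new polynomial sequences, and their number grows with $H$.
\item Is there a uniform bound on the probability that $(P_N^x)$ has many fluctuations, for individual $x$? This would imply almost everywhere convergence of \eqref{eq:product}. For consecutive powers of a mixing transformation, such convergence is the subject of the recent preprint \cite{openai}. In our argument, the sets $F_j$ cannot depend on $x$.
\item Does the failure in Theorem~\ref{thm:counter} persist when all three spaces are Hilbert spaces?
\end{itemize}

\end{document}
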